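\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Rec}[equation]{Recollection}
\newtheorem{Cons}[equation]{Construction}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Rem}[equation]{Remark}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\Idem}{Idem}
\DeclareMathOperator{\Map}{Map}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\Phig}{\Phi_{\mathrm{gen}}}

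\begin{document}
\setlength{\parindent}{0cm}
\setlength{\parskip}{0.8ex}

\title{Separable algebras in $G$-spectra via idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and $R$ a commutative ring $G$-spectrum. Naumann, Pol and Ramzi gave conditions on $R$ under which the separable commutative algebras in compact $R$-modules are exactly those coming from finite $G$-sets. We give a short proof of their theorem by following idempotents through the classical Tate square. Two of their four hypotheses turn out to be unnecessary. We also show that the theorem survives localization away from a family of subgroups if and only if no subgroup outside the family is self-normalizing in a larger subgroup.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A commutative algebra is \emph{separable} if its multiplication has a bimodule section. Since Balmer's paper \cite{Bal11}, such algebras have played the role of \'etale covers in tensor-triangular geometry. In an equivariant category the evident examples are the algebras of functions on finite $G$-sets \cite{Bal15,BDS15}, and these are called \emph{standard}. Balmer asked whether the stable module category contains any others \cite[Question 4.7]{Bal15}; see \cite{BC18,NP24} for cases in which it does not.

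Naumann, Pol and Ramzi \cite{NPRa} studied the same question for genuine $G$-spectra. Let $G$ be a finite group, let $R\in\CAlg(\Sp_G)$, and write
\[
\Sep(R):=\CAlg^{\mathrm{sep}}(\Mod_{\Sp_G}(R)^\omega)
\]
for the $\infty$-category of separable commutative $R$-algebras that are compact as modules. The standard algebras are the values of the functor
\[
R^{(-)}\colon \Fin_G\op\to\Sep(R),\qquad Y\mapsto R^Y:=R\otimes\mathbb{D}(Y_+).
\]
For a subgroup $K\subseteq G$, the Weyl group $W_G(K)=N_G(K)/K$ acts on the geometric fixed points $E=\Phi^KR$. We need two conditions on $(R,K)$.
\begin{itemize}
\item[(T)] The Tate construction $E^{tU}$ is indecomposable for all $1\neq U\subseteq W_G(K)$.
\item[(S)] The ring $E$ is separably closed, that is, $X\mapsto E^X$ is an equivalence $\Fin\op\to\CAlg^{\mathrm{sep}}(\Perf(E))$.
\end{itemize}
Here (T) is one half of condition (1) in the introduction of \cite{NPRa}, and (S) is condition (3). The main theorem of that paper says that $R^{(-)}$ is an equivalence on maximal subgroupoids if, for all $K$, conditions (1) and (3) hold together with a retraction condition (2). It is an equivalence of $\infty$-categories if in addition (4) each $\pi_0^KR$ is indecomposable and each $\Phi^KR$ is nonzero. Both assertions are contained in the following result.

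\begin{Thm*}[\ref{cor-main}]
Suppose that $(R,K)$ satisfies \textup{(T)} and \textup{(S)} for all $K\subseteq G$. Then $G$ has prime power order, and $R^{(-)}\colon\Fin_G\op\to\Sep(R)$ is an equivalence of $\infty$-categories.
\end{Thm*}

The hypotheses hold for the sphere and for the inflation of $\mathbb{Z}$ when $G$ is a $p$-group \cite[Sections 5 and 7]{NPRa}.

The proof runs as follows. For $A\in\Sep(R)$, condition (S) writes $\Phi^KA$ as the algebra of functions on a finite $W_G(K)$-set. Call a point of this set \emph{free} if its stabilizer is trivial. We show that
\begin{itemize}
\item[(a)] an idempotent of $A$ amounts to an arbitrary choice of free orbits, for each conjugacy class of subgroups (Proposition \ref{prop-idem});
\item[(b)] an algebra map that is bijective on free points is an equivalence (Proposition \ref{prop-equiv}).
\end{itemize}
Suppose that the free points of $A$ and $B$ are matched by equivariant bijections. By (a), the graphs of these bijections cut out a direct factor $C$ of $A\otimes_RB$. By (b), both maps $A\to C\leftarrow B$ are equivalences. It remains to pick a $G$-set $Y$ such that $R^Y$ has the same free points as $A$, which is immediate for a $p$-group.

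The argument also works away from a family $\cF$ of subgroups, and there it shows that one more hypothesis is required.

\begin{Thm*}[\ref{thm-family}, \ref{prop-necessary}]
Suppose that $(R,K)$ satisfies \textup{(T)} and \textup{(S)} for all $K\notin\cF$. Then $(\tE\cF\otimes R)^{(-)}\colon(\Fin_G/\cF)\op\to\Sep(\tE\cF\otimes R)$ is an equivalence if
\begin{itemize}
\item[(N)] $N_H(K)\neq K$ whenever $K\subsetneq H\subseteq G$ and $K\notin\cF$.
\end{itemize}
If \textup{(N)} fails, then this functor is not essentially surjective.
\end{Thm*}

The version for families in \cite[Corollary 9.8]{NPRa} is stated without (N), and in that form it fails for $\Sigma_3$; see Example \ref{exa-S3}. The theorem above proves it in every case in which it is true. The applications in \cite{NPRa} concern nilpotent groups, for which (N) always holds, so they are unaffected.

To our knowledge the proof in \cite{NPRa} is the only earlier one. It rests on a pullback decomposition of the symmetric monoidal $\infty$-category of compact $R$-modules, established in the companion paper \cite{NPRb} and extending a result of Krause \cite{Kra20}. It then uses that the formation of separable algebras preserves limits of $\infty$-categories, and it computes spaces of algebra maps in the categorical Tate construction. The later paper \cite{NPRc} on Galois groups uses the same decomposition. None of these steps occurs here: we glue only idempotents, in a pullback of rings.

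From \cite{NPRa} we keep the induction along adjacent families, the use of indecomposability to separate orbits in a Tate construction, and the final step of the proof of full faithfulness. Producing an isomorphism from its graph is a classical device in Galois theory \cite[Expos\'e V]{SGA1}. The principle that the Tate ring governs how strata are attached is developed in general by Balmer and Sanders \cite{BS25}.

\subsection*{Notations}
\begin{enumerate}
\item $\CAlg$ is the $\infty$-category of $\mathbb{E}_\infty$-rings, and $\Sp_G$ that of genuine $G$-spectra. We write $F(-,-)$ for the internal hom and $\mathbb{D}$ for the dual.
\item A family $\cF$ of subgroups is closed under subconjugation and may be empty. The pointed $G$-space $\tE\cF$ has $H$-fixed points $\ast$ for $H\in\cF$ and $S^0$ otherwise. It is an idempotent algebra in $\Sp_G$.
\item $\Fin_G/\cF$ is the category of finite $G$-sets with no stabilizer in $\cF$.
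\item $2^S$ is the set of subsets of $S$.
\end{enumerate}

\section{Preliminaries}

This section lists the standard facts we rely on and derives the form of the Tate square that we need.

\begin{Rec}\label{rec-idem}
For $B\in\CAlg$, the space $\Map(\bS\times\bS,B)$ is equivalent to the set $\Idem(B)$ of idempotents of $\pi_0B$. Hence $\Idem$ takes limits in $\CAlg$ to limits of sets; see \cite[Section 10.2]{Rog08} and \cite[Section 2]{Mat16}. For $B\in\CAlg(\Sp_G)$ we put $\Idem(B):=\Idem(B^G)$. An idempotent $e$ splits off a direct factor $B[e^{-1}]$, and $\Map(B[e^{-1}],C)$ is the union of the components of $\Map(B,C)$ that send $e$ to $1$. We call $B$ \emph{indecomposable} if it has exactly two idempotents. In particular, indecomposable rings are nonzero.

Separable algebras are preserved by tensor products, finite products, direct factors and symmetric monoidal functors \cite[Section 2.1]{Ram23}.
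\end{Rec}

\begin{Rec}\label{rec-Phi}
We use the following facts from \cite{LMS86} and \cite[Sections 5 and 6]{MNN17}. Orbits are self-dual in $\Sp_G$, and a module over $R\in\CAlg(\Sp_G)$ is compact if and only if it is dualizable. For $K\subseteq G$ with Weyl group $W$, there is a symmetric monoidal colimit-preserving functor
\[
\Phig^K\colon\Sp_G\to\Sp_W
\]
which takes $K$-fixed points on suspension spectra. The underlying spectrum with $W$-action of $\Phig^KM$ is $\Phi^KM\simeq(\tE\mathcal{P}\otimes M)^K$, where $\mathcal{P}$ is the family of proper subgroups of $K$. We have $\Phi^{L/K}\Phig^K\simeq\Phi^L$ for $L/K\subseteq W$. The functors $\Phi^K$ are jointly conservative.
\end{Rec}

\begin{Rec}\label{rec-Tate}
For $M\in\Sp_W$ and $U\subseteq W$, the spectra
\[
M^{hU}=F(EW_+,M)^U\qquad\text{and}\qquad M^{tU}=(\tE W\otimes F(EW_+,M))^U
\]
depend only on the underlying spectrum with $W$-action. They are exact and lax symmetric monoidal in $M$. The Tate construction vanishes for $U=1$, and it takes the object coinduced from a $V$-spectrum $M'$, for $V\subseteq U$, to $(M')^{tV}$. The \emph{Tate square} is the pullback $M^W\simeq M^{hW}\times_{M^{tW}}(\tE W\otimes M)^W$. See \cite{GM95}.
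\end{Rec}

The next lemma is a classical form of isotropy separation; compare \cite[Chapter V]{LMS86} and, for the sphere, \cite[Section 3]{NPRc}.

\begin{Lem}\label{lem-square}
Let $\cF_0\subset\cF_1$ be families that differ by the conjugacy class of $K$, and put $W=W_G(K)$. For $B\in\CAlg(\Sp_G)$ there is a pullback in $\CAlg$
\[
\begin{tikzcd}
(\tE\cF_0\otimes B)^G\arrow[r]\arrow[d] & (\tE\cF_1\otimes B)^G\arrow[d]\\
(\Phi^KB)^{hW}\arrow[r] & (\Phi^KB)^{tW}
\end{tikzcd}
\]
whose left vertical map is induced by $\Phi^K$.
\end{Lem}

\begin{proof}
Applying $\Phig^K$ to maps out of the unit gives a lax symmetric monoidal transformation $\gamma\colon M^G\to(\Phig^KM)^W$. As $W$-spaces, $(\tE\cF_0)^K\simeq S^0$ and $(\tE\cF_1)^K\simeq\tE W$. With $B'=\Phig^KB$, we therefore get a square in $\CAlg$
\[
\begin{tikzcd}
(\tE\cF_0\otimes B)^G\arrow[r]\arrow[d,"\gamma"'] & (\tE\cF_1\otimes B)^G\arrow[d,"\gamma"]\\
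(B')^W\arrow[r] & (\tE W\otimes B')^W.
\end{tikzcd}
\]
It suffices to show that this is a pullback, since we can then paste it with the Tate square of $B'$. The map on horizontal fibres is $\gamma$ for $M=(E\cF_1)_+\otimes\tE\cF_0\otimes B$. Both sides of $\gamma$ preserve colimits, and $(E\cF_1)_+$ is built from the self-dual objects $G/H_+$ with $H\in\cF_1$. So we may take $M=F(G/H_+,\tE\cF_0\otimes B)$ instead. If $H\in\cF_0$, then $M=0$. If $H=K$, then $(G/K)^K=W$ and $\gamma$ is the canonical map $(\tE\cF_0\otimes B)^K\to\Phi^KB$. This is an equivalence because the subgroups of $K$ lying in $\cF_0$ are exactly the proper ones.
\end{proof}

\section{Indecomposable Tate constructions}

Here we draw two consequences from (T). Throughout the section, $W$ is a finite group acting on an indecomposable ring $E\in\CAlg$, and $E^{tU}$ is indecomposable for all $1\neq U\subseteq W$. The first consequence was shown for $E=\bS$ in \cite[Theorem 5.5]{NPRa}, using the Segal conjecture.

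\begin{Lem}\label{lem-pgroup}
The order of $W$ is a prime power (possibly $1$).
\end{Lem}

\begin{proof}
Suppose that $W$ has subgroups $C_p$ and $C_q$ of distinct prime orders. For $U\subseteq W$ acting trivially on $\bS$, we have $\bS^{tU}\simeq\lim_n(\tau_{\leq n}\bS)^{tU}$ by \cite[Lemma I.2.6]{NS18}. Since $|U|$ kills Tate cohomology, $|U|^{n+1}$ kills $\pi_0((\tau_{\leq n}\bS)^{tU})$. A ring killed by a positive integer has a distinguished idempotent, the unit of its $p$-primary factor, and homomorphisms between such rings preserve it. Passing to the limit, we obtain $\epsilon_U\in\Idem(\bS^{tU})$, compatible with restriction, with $\epsilon_{C_p}=1$ and $\epsilon_{C_q}=0$. The image of $\epsilon_W$ in $E^{tW}$ thus restricts to $1$ in $E^{tC_p}\neq0$ and to $0$ in $E^{tC_q}\neq0$. It is a nontrivial idempotent, a contradiction.
\end{proof}

For a finite $W$-set $X$ and $U\subseteq W$, let $O_U(X)\subseteq X/U$ be the set of non-free $U$-orbits. Equivariant maps send non-free orbits to non-free orbits, so $O_U$ is a functor.

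\begin{Lem}\label{lem-orbits}
There are bijections, natural in $X$,
\[
\Idem((E^X)^{hU})\cong2^{X/U}\qquad\text{and}\qquad\Idem((E^X)^{tU})\cong2^{O_U(X)},
\]
under which the map $(E^X)^{hU}\to(E^X)^{tU}$ discards the free orbits.
\end{Lem}

\begin{proof}
As $E$ is indecomposable and $\Idem$ preserves limits, the first set is $(2^X)^U=2^{X/U}$. The decomposition of $X$ into $U$-orbits gives $(E^X)^{tU}\simeq\prod_{Ux}E^{tU_x}$, where $U_x$ is the stabilizer of $x$. A factor is zero if its orbit is free, and indecomposable otherwise. This gives the second bijection and the description of the map. Since that map is surjective on idempotents, naturality of the second bijection follows from naturality of the first.
\end{proof}

\section{Free points}\label{sec-free}

We now prove statements (a) and (b) of the introduction. For the rest of the paper we fix a family $\cF$ and $R\in\CAlg(\Sp_G)$ satisfying (T) and (S) at all $K\notin\cF$. We replace $R$ by $\tE\cF\otimes R$. This does not change $\Phi^KR$ for $K\notin\cF$, and it makes $\Phi^K$ vanish on $R$-modules for $K\in\cF$. We also fix a set $\cK$ of representatives for the conjugacy classes of subgroups outside $\cF$.

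\begin{Cons}\label{cons-points}
Let $K\notin\cF$, $W=W_G(K)$ and $E=\Phi^KR$. By (S), the set $\Idem(E)\simeq\Map_E(E\times E,E)$ has two elements, so the previous section applies to $E$. The functor in (S) is natural in $E$, so it is $W$-equivariant for the trivial action on $\Fin$. On homotopy fixed points it becomes an equivalence from $\Fin_W\op$ to the $W$-equivariant perfect separable commutative $E$-algebras, as in \cite[Lemma 7.6]{NPRa}. For $A\in\Sep(R)$, the algebra $\Phi^KA$ is of this kind. Hence
\[
\Phi^KA\simeq E^{X_K(A)}
\]
equivariantly and naturally in $A$, for a functor $X_K\colon\Sep(R)\op\to\Fin_W$. Since $\Phig^K$ is exact and symmetric monoidal, we have
\[
X_K(R^Y)=Y^K\qquad\text{and}\qquad X_K(A\otimes_RB)=X_K(A)\times X_K(B).
\]
For $e\in\Idem(A)$, the idempotent $\Phi^Ke$ is the characteristic function of the $W$-stable subset $X_K(A[e^{-1}])\subseteq X_K(A)$. Finally, we write
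\[
F_K(A)\subseteq X_K(A)
\]
for the set of \emph{free points}, those with trivial stabilizer in $W$. If $W=1$, then every point is free.
\end{Cons}

\begin{Prop}\label{prop-idem}
Let $A\in\Sep(R)$. For every choice of $W_G(K)$-stable subsets $S_K\subseteq F_K(A)$, $K\in\cK$, there is a unique $e\in\Idem(A)$ such that $F_K(A[e^{-1}])=S_K$ for all $K\in\cK$.
\end{Prop}

\begin{proof}
List $\cK$ as $K_1,\dots,K_n$ with $|K_1|\leq\dots\leq|K_n|$. Let $\cF_i$ be the family obtained from $\cF$ by adding the conjugates of $K_1,\dots,K_i$, and put $I_i=\Idem(\tE\cF_i\otimes A)$. Then $I_0=\Idem(A)$, and $I_n$ is a point because $\tE\cF_n\simeq\ast$. Write $K=K_i$ and $W=W_G(K)$. Applying $\Idem$ to Lemma \ref{lem-square} and using Lemma \ref{lem-orbits}, we get
\[
I_{i-1}\;\cong\;I_i\times_{2^{O_W(X_K(A))}}2^{X_K(A)/W}\;\cong\;I_i\times2^{F_K(A)/W}.
\]
The second component records the free orbits on which $\Phi^Ke$ equals $1$. Composing these bijections for $i=1,\dots,n$ proves the claim.
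\end{proof}

\begin{Prop}\label{prop-equiv}
Let $f\colon A\to B$ be a map in $\Sep(R)$. If $X_K(f)$ maps $F_K(B)$ bijectively onto $F_K(A)$ for all $K\in\cK$, then $f$ is an equivalence.
\end{Prop}

\begin{proof}
We show by descending induction on $|K|$ that $\Phi^Kf$ is an equivalence. We may assume that $K\in\cK$. Put $W=W_G(K)$ and $\varphi=X_K(f)$.

Let $M$ be the cofibre of $\Phig^Kf$. It is a dualizable module over $Q=\Phig^KR$ in $\Sp_W$. By induction, its geometric fixed points vanish at all nontrivial subgroups of $W$, so $\tE W\otimes M=0$. Dualizability now gives
\[
\tE W\otimes F(EW_+,M)\simeq(\tE W\otimes M)\otimes_QF(EW_+,Q)=0.
\]
Hence $(\Phi^Kf)^{tV}$ is an equivalence for all $V\subseteq W$. By Lemma \ref{lem-orbits},
\begin{equation}\label{eq-orbits}
O_V(\varphi)\colon O_V(X_K(B))\to O_V(X_K(A))\quad\text{is bijective for all }V\subseteq W.
\end{equation}

Let $x\in X_K(A)$ have stabilizer $U$. We must show that the fibre $S=\varphi^{-1}(x)$ is a single point. Note that the stabilizer of each point of $S$ lies in $U$. If $U=1$, then $S\subseteq F_K(B)$, and we are done by hypothesis.

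If $U\neq1$, then the hypothesis shows that $S$ has no free point. By \eqref{eq-orbits}, for each $1\neq V\subseteq U$ the set $S$ contains exactly one non-free $V$-orbit. Applied to $U$ itself, this gives $S\cong U/V$ for some $V\neq1$. Applied to this $V$, it shows that $S^V=N_U(V)/V$ is a single point. But $U$ is a $p$-group by Lemma \ref{lem-pgroup}, so no proper subgroup of $U$ is self-normalizing. Thus $V=U$.
\end{proof}

\section{The classification result}

The two propositions combine to show that an algebra is determined by its free points.

\begin{Thm}\label{thm-graph}
Let $A,B\in\Sep(R)$. If $F_K(A)\cong F_K(B)$ as $W_G(K)$-sets for all $K\in\cK$, then $A\simeq B$ as commutative $R$-algebras.
\end{Thm}

\begin{proof}
Choose such isomorphisms. Their graphs are $W_G(K)$-stable subsets
\[
\Gamma_K\subseteq F_K(A)\times F_K(B)\subseteq F_K(A\otimes_RB).
\]
By Proposition \ref{prop-idem}, there is a direct factor $C$ of $A\otimes_RB$ with $F_K(C)=\Gamma_K$ for all $K\in\cK$. The algebra maps $A\to C\leftarrow B$ induce the two projections $F_K(A)\leftarrow\Gamma_K\to F_K(B)$, which are bijections. By Proposition \ref{prop-equiv}, both maps are equivalences.
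\end{proof}

\begin{Thm}\label{thm-family}
If \textup{(N)} holds, then $R^{(-)}\colon(\Fin_G/\cF)\op\to\Sep(R)$ is an equivalence of $\infty$-categories.
\end{Thm}

\begin{proof}
Let $Y$ be a finite $G$-set and $K\notin\cF$. The stabilizer in $W_G(K)$ of a point $y\in Y^K$ is $N_{G_y}(K)/K$. So (N) gives
\begin{equation}\label{eq-free}
F_K(R^Y)=\{y\in Y\mid G_y=K\}.
\end{equation}
This set has one $W_G(K)$-orbit for each orbit of $Y$ isomorphic to $G/K$.

Given $A\in\Sep(R)$, let $Y$ consist of one copy of $G/K$ for each $K\in\cK$ and each orbit of $F_K(A)$. By \eqref{eq-free} and Theorem \ref{thm-graph}, we have $A\simeq R^Y$. Thus the functor is essentially surjective.

For full faithfulness, consider $\Map_G(Z,Y)\to\Map_R(R^Y,R^Z)$. Both sides turn disjoint unions in $Z$ into products, so let $Z=G/H$ with $H\notin\cF$. By \eqref{eq-free} and Proposition \ref{prop-idem}, the algebra $R^{G/H}$ has exactly two idempotents. It is coinduced from the restriction $R_H$ of $R$ to $H$, so $R_H$ is indecomposable. We now finish as in \cite[Proposition 9.3]{NPRa}. Write $Y=\coprod_jH/L_j$ as an $H$-set. Adjunction and Recollection \ref{rec-idem} give
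\[
\Map_R(R^Y,R^{G/H})\simeq\Map_{R_H}\Big(\prod_jR_H^{H/L_j},R_H\Big)\simeq\coprod_j\Map_{R_H}(R_H^{H/L_j},R_H).
\]
If $L_j=H$, then the $j$-th summand is contractible. Otherwise it is empty, since $\Phi^H$ would produce a ring map from $0$ to $\Phi^HR\neq0$. So the space is the set $Y^H=\Map_G(G/H,Y)$. The point $y\in Y^H$ corresponds to evaluation at $y$, which is adjoint to the map $R^Y\to R^{G/H}$ induced by $y\colon G/H\to Y$.
\end{proof}

\begin{Cor}\label{cor-main}
Let $R\in\CAlg(\Sp_G)$ satisfy \textup{(T)} and \textup{(S)} at all $K\subseteq G$. Then $G$ has prime power order, and $R^{(-)}\colon\Fin_G\op\to\Sep(R)$ is an equivalence. In particular, it is an equivalence on maximal subgroupoids.
\end{Cor}

\begin{proof}
Take $\cF=\varnothing$. Lemma \ref{lem-pgroup}, applied to the action of $G=W_G(1)$ on $\Phi^1R$, shows that $G$ is a $p$-group. Hence (N) holds and Theorem \ref{thm-family} applies.
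\end{proof}

\section{The normalizer condition is necessary}

This last section, which is not needed for the results above, shows that Theorem \ref{thm-family} is sharp. We keep the assumptions of Section \ref{sec-free}.

\begin{Prop}\label{prop-necessary}
If \textup{(N)} fails, then $R^{(-)}\colon(\Fin_G/\cF)\op\to\Sep(R)$ is not essentially surjective.
\end{Prop}

\begin{proof}
Choose $K\subsetneq H$ with $K\notin\cF$ and $N_H(K)=K$. The trivial coset lies in both $F_K(R^{G/H})$ and $F_H(R^{G/H})$. By Proposition \ref{prop-idem}, we can write $R^{G/H}\simeq A_1\times A_2$ with both factors nonzero. Suppose that $A_i\simeq R^{Y_i}$ with $Y_i\in\Fin_G/\cF$ for $i=1,2$. Applying $X_L$ shows that $G/H$ and $Y_1\sqcup Y_2$ have the same number of $L$-fixed points for all $L\notin\cF$. These numbers determine an object of $\Fin_G/\cF$, because the table of marks is triangular with nonzero diagonal. So $G/H\cong Y_1\sqcup Y_2$ with both parts nonempty, which is absurd.
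\end{proof}

\begin{Exa}\label{exa-S3}
The smallest case can be checked by hand. Let $G=\Sigma_3$, $\cF=\{1,C_3\}$ and $R=\tE\cF$, the localization of the sphere. The subgroups outside $\cF$ are $G$ and the conjugates of $C_2$. Their Weyl groups are trivial, and $\bS$ is separably closed \cite[Section 10]{NP24}. So all hypotheses of \cite[Corollary 9.8]{NPRa} hold.

The element $t=[G/C_2]$ of the Burnside ring satisfies $t^2=t+[G/1]$, so it becomes idempotent in $\pi_0^GR$. Its marks at $G$ and $C_2$ are $0$ and $1$. The algebra $A=R[(1-t)^{-1}]\in\Sep(R)$ therefore has $\Phi^GA\simeq\bS$ and $\Phi^{C_2}A=0$. It is not standard, since $Y^G\subseteq Y^{C_2}$ for every $G$-set $Y$.

The step of \cite{NPRa} that needs (N) is in the proof of Theorem 9.7 there, where the free $W_G(K)$-orbits of $Y^K$ are identified with the orbits of $Y$ of type $G/K$.
\end{Exa}

\begin{Rem}
Even without (N), the objects of $\Sep(R)$ are classified up to equivalence by the numbers $|F_K(A)/W_G(K)|$ for $K\in\cK$. Theorem \ref{thm-graph} says that these numbers determine $A$. By Proposition \ref{prop-idem}, the algebra $R^{G/K}$ has a direct factor with one free orbit at $K$ and none at the other members of $\cK$. Products of these factors realize all tuples of non-negative integers.
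\end{Rem}

\end{document}
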